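\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\calC}{\mathcal C}
\newcommand{\calR}{\mathcal R}
\newcommand{\calV}{\mathcal V}
\newcommand{\calLK}{\mathcal{LK}}
\DeclareMathOperator{\glob}{glob}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Riemannian curvature measures by Gaussian integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Wannerer showed that the curvature measures built from the metric and
the curvature tensor of a Riemannian manifold form a universal module over the
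Lipschitz-Killing algebra. We give a short proof. A Gaussian integral over
normal cones attaches a curvature measure to every double form. Suitably
normalized, this construction commutes with isometric immersions and turns
multiplication by the metric into Alesker multiplication by the first intrinsic
volume. The module structure follows with all of its constants, as do the
restriction formula and the characterization of the Lipschitz-Killing curvature
measures.
\end{abstract}

\maketitle

\section{Introduction}

Weyl \cite{weyl} found that the volume of a thin tube around a compact
submanifold of euclidean space is determined by the induced metric. In
Alesker's theory the tube coefficients become smooth valuations, defined on
every Riemannian manifold $M$. Up to scale they are the powers of a single
valuation $t_M$, and they span the \emph{Lipschitz-Killing algebra}
$\calLK(M)$.

Fu and Wannerer \cite{fw} studied the action of this algebra on the
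\emph{Riemannian curvature measures} $C^M_{kp}$, which localize the individual
terms of the tube coefficients. Their main theorem says that the action is the
same on all manifolds:
\begin{equation}\label{eq:main}
 t_M\cdot C^M_{kp}=\sum_{j\ge0}\binom{2j}{j}\,16^{-j}\,C^M_{k+2j+1,\,p+j}.
\end{equation}
They also computed the restrictions of the $C_{kp}$ under isometric immersions,
and showed that the Lipschitz-Killing curvature measures are the only
combinations preserved by all such restrictions. Their proofs first establish
that universal formulas exist, by running the Alesker-Bernig product formula
and the restriction map in a formal model of the Cartan calculus and applying
invariant theory. The constants are then read off from spheres.

We prove these three results (Theorems 3.13, 3.7 and 3.11 in the November 2017
version of \cite{fw}; Theorems \ref{thm:module}, \ref{thm:immersion} and
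\ref{thm:invariance} below) by direct calculation. The idea is to allow an
arbitrary double form $A$ in place of a polynomial in the metric $g$ and the
curvature $R$. We attach to $A$ a curvature measure $\Theta_M(A)$ such that
\begin{equation}\label{eq:two}
 e^*\Theta_N(A)=\Theta_M(e^*A),\qquad t_M\cdot\Theta_M(A)=\Theta_M(gA),
\end{equation}
where $e:M\to N$ is any isometric immersion. Formula \eqref{eq:main} is the
case $A=g^{k-2p}R^p$ of the second identity, written in another basis. The
gain is that for arbitrary $A$ this identity has content in flat space, where
it is a Crofton formula, and that every double form on a submanifold is locally
the restriction of one on the ambient space. Each identity in \eqref{eq:two}
then comes down to one Gaussian integration. No formal model, Rumin
differential or invariant theory is needed, and no constants are fitted to
examples. Unlike \cite{fw}, we do pass through euclidean space. However, we use
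only an explicit local immersion that is approximately isometric (Lemma
\ref{lem:twist}), and not the Nash embedding theorem.

Several ingredients are borrowed. Averaging over normal directions and applying
the Gauss equation is Weyl's argument. Its formulation with double forms is due
to Gray \cite{gray}, and Gaussian integrals of double forms over normal cones
are used throughout the work of Adler and Taylor \cite{at}. Bernig, Fu, Solanes
and Wannerer \cite{bfsw} expressed the $C_{kp}$ by double forms. In the K\"ahler
setting they also combined a restriction formula with a weak embedding theorem
and the regular dependence of the product on the geometry, as we do here. The
closest predecessor is Wannerer's proof \cite{wannerer} that $\calLK(M)$
preserves the class of angular curvature measures. It reduces that statement to
flat space by Nash's theorem and then intersects with affine subspaces; the
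translation-invariant flat case goes back to \cite{bfs}. In flat space, and for
constant $A$, our measures are among the constant coefficient curvature
measures of these two papers. The immersion in Lemma \ref{lem:twist} is a form
of Nash's spiral \cite{nash}. What we add is the explicit product rule in
\eqref{eq:two}, its proof by Lemma \ref{lem:slice}, and the resulting
derivation of \eqref{eq:main}. The parts of \cite{fw} that rest on hermitian
integral geometry (Theorem 3.14 and Section 5 there) are not discussed.

\section{Preliminaries}

\subsection{Valuations and curvature measures}

Let $M$ be a Riemannian manifold of dimension $n=m+1$. Our statements are
local, so we take $M$ to be oriented and treat immersions as embeddings. A
\emph{polyhedron} is a compact submanifold with corners $P\subset M$. Its
$d$-dimensional stratum is denoted by $P_d$. For $x\in P_d$ we write
$T=T_xP_d$, and $\Nor_xP\subset T^\perp$ for the cone of outward normals, that
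is, the polar of the tangent cone of $P$. The second fundamental form of $P_d$
in the direction $u\in T^\perp$ is
\[
 h_u(X,Y)=\langle\nabla_Xu,Y\rangle=-\langle u,\nabla_XY\rangle,
 \qquad X,Y\in T.
\]
It is linear in $u$. The unit vectors of all the normal cones form the normal
cycle $\nc(P)\subset SM$, oriented like the boundary of a thin tube around $P$.

Forms $\varphi\in\Omega^m(SM)$ and $\psi\in\Omega^n(M)$ define the \emph{smooth
curvature measure}
\[
 [\varphi,\psi](P,E)=\int_{\nc(P)|_E}\varphi+\int_{P\cap E}\psi,
 \qquad E\subset M\text{ Borel},
\]
where $\nc(P)|_E$ is the part of $\nc(P)$ lying over $E$. These make up the
space $\calC(M)$. The \emph{smooth valuations} are the functionals
$\glob\Psi=\Psi(\,\cdot\,,M)$ with $\Psi\in\calC(M)$, and make up $\calV(M)$.
Both kinds of object are determined by their restrictions to the members of an
open cover. They are pulled back under an embedding $e$ by evaluating on $e(P)$
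and $e(E)$. Identifying $SM$ with the cosphere bundle makes both spaces
independent of the metric.

We use the following general facts about the Alesker product.

\begin{theorem}\label{thm:facts}\
\begin{enumerate}
\item \textup{(\cite{af,alesker}, \cite[\S2.2.1]{bfs})} $\calV(M)$ is a
commutative algebra with unit the Euler characteristic $\chi$, and $\calC(M)$
is a module over it. The map $\glob$ is a module homomorphism. Pullbacks under
immersions, in particular restrictions to open sets, respect the products.
\item \textup{(\cite{af,ab}, \cite[\S2.2.1]{bfs})} The product is continuous:
if forms representing $\mu_i\in\calV(M)$ and $\Psi_i\in\calC(M)$ converge in
$C^\infty$ on compact sets to forms representing $\mu$ and $\Psi$, then
$(\mu_i\cdot\Psi_i)(P,\cdot)\to(\mu\cdot\Psi)(P,\cdot)$ weakly for each
polyhedron $P$.
\item \textup{(\cite{fu}, \cite[\S2.2.2]{wannerer})} Let $V$ be a euclidean
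space and $dH$ a measure on its affine hyperplanes that is invariant under
rigid motions. Then $\mu(P)=\int\chi(P\cap H)\,dH$ is a multiple of the first
intrinsic volume $\mu_1$, and for all $\Psi\in\calC(V)$
\[
 (\mu\cdot\Psi)(P,E)=\int\Psi(P\cap H,E)\,dH .
\]
\end{enumerate}
\end{theorem}

Put $H_{v,s}=\{x\in V:\langle v,x\rangle=s\}$. The measure
$2e^{-\pi|v|^2}\,ds\,dv$ induces an invariant measure on hyperplanes. Those
meeting a unit segment have mass $2\int_\RR|y|e^{-\pi y^2}dy=2/\pi$. Hence
\begin{equation}\label{eq:crofton}
 \left(\tfrac2\pi\mu_1\cdot\Psi\right)(P,E)
 =2\int_V\int_\RR\Psi(P\cap H_{v,s},E)\,ds\;e^{-\pi|v|^2}dv .
\end{equation}

\subsection{Double forms}

A \emph{double form} of degree $k$ on a vector space $W$ is an element of
$\bigwedge^kW^*\otimes\bigwedge^kW^*$. Sums of double forms make up a
commutative algebra under
\[
 (\beta\otimes\gamma)(\beta'\otimes\gamma')
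 =(\beta\wedge\beta')\otimes(\gamma\wedge\gamma'),
\]
and restriction to a subspace is a homomorphism. Bilinear forms are the double
forms of degree $1$. Elements of positive degree are nilpotent, so their
exponentials are finite sums.

If $W$ is euclidean and $T\subset W$ has an orthonormal basis $b_1,\dots,b_d$,
we write $\langle A\rangle_T$ for the value of the degree $d$ part of $A$ on
$(b_1,\dots,b_d;\,b_1,\dots,b_d)$. This is independent of the basis. For
$0\ne a\in T$, viewed as a covector, the choice $b_1=a/|a|$ gives
\begin{equation}\label{eq:hyperplane}
 |a|^2\,\langle A\rangle_{T\cap a^\perp}=\langle(a\otimes a)A\rangle_T .
\end{equation}

A double form on $M$ is a smooth field of double forms on its tangent spaces.
Let $b_0,\dots,b_m$ be a positive orthonormal frame with dual frame $\theta_i$,
connection forms $\omega_{ij}=\langle\nabla b_j,b_i\rangle$, and curvature
forms $\Omega_{ij}=d\omega_{ij}+\sum_l\omega_{il}\wedge\omega_{lj}$. The metric
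and the curvature are the double forms
\[
 g=\sum_i\theta_i\otimes\theta_i,\qquad
 R=R_M=\sum_{i,j}\Omega_{ij}\otimes(\theta_i\wedge\theta_j).
\]
On the sphere $S^n_\lambda$ of curvature $\lambda$ we have $R=\lambda g^2$.

Let $e:M\to N$ be an isometric immersion with orthonormal normal frame
$b_\alpha$. Its second fundamental forms are
$h_\alpha=\sum_i\omega_{i\alpha}\otimes\theta_i$. With
$\bar\Omega_{ij}=\sum_\alpha\omega_{i\alpha}\wedge\omega_{j\alpha}$, the Gauss
equation reads
\begin{equation}\label{eq:gauss}
 R_M=e^*R_N+\bar R,\qquad
 \bar R:=\sum_\alpha h_\alpha^2
 =\sum_{i,j}\bar\Omega_{ij}\otimes(\theta_i\wedge\theta_j).
\end{equation}

\subsection{Gaussian integrals}

The weight $e^{-\pi|y|^2}$ has total mass $1$ on every euclidean space, and its
coordinates have variance $1/2\pi$. Comparing coefficients in the usual formula
for its Laplace transform gives, for commuting nilpotent elements $h_\alpha$,
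\begin{equation}\label{eq:laplace}
 \int\exp\Big(\sum_\alpha y_\alpha h_\alpha\Big)e^{-\pi|y|^2}dy
 =\exp\Big(\frac1{4\pi}\sum_\alpha h_\alpha^2\Big).
\end{equation}
Let $\omega_k=\pi^{k/2}/\Gamma(\frac k2+1)$ be the volume of the unit
$k$-ball, and put $c_k=\omega_k/\pi^k$. Then
\begin{equation}\label{eq:constants}
 \int_0^\infty r^{l-1}e^{-\pi r^2}dr=\frac1{l\,\omega_l}\quad(l\ge1),
 \qquad
 \frac{c_k}{(4\pi)^j\,j!}=\binom{\frac k2+j}{j}\,4^{-j}\,c_{k+2j}.
\end{equation}

\section{The Riemannian curvature measures}

\subsection{Definition and a Gaussian formula}

We recall the definitions of \cite{fw}. Using positive frames whose first
vector $b_0=u$ is the given point of $SM$, define forms on $SM$ and $M$ by
\begin{align*}
 \phi_{kp}&=\sum_\sigma\sgn(\sigma)\,
 \Omega_{\sigma_1\sigma_2}\cdots\Omega_{\sigma_{2p-1}\sigma_{2p}}\,
 \theta_{\sigma_{2p+1}}\cdots\theta_{\sigma_k}\,
 \omega_{\sigma_{k+1},0}\cdots\omega_{\sigma_m,0},\\
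 \psi_p&=\sum_\sigma\sgn(\sigma)\,
 \Omega_{\sigma_0\sigma_1}\cdots\Omega_{\sigma_{2p-2}\sigma_{2p-1}}\,
 \theta_{\sigma_{2p}}\cdots\theta_{\sigma_m},
\end{align*}
where $\sigma$ runs over the permutations of $\{1,\dots,m\}$ and of
$\{0,\dots,m\}$ respectively. For $0\le 2p\le k$ put
\[
 C^M_{kp}=\frac{c_k}{(n-k)!\,\omega_{n-k}}\,[\phi_{kp},0]\quad(k<n),\qquad
 C^M_{np}=c_n\,[0,\psi_p],\qquad C^M_{kp}=0\quad(k>n).
\]
The space $\calR$ consists of the formal, possibly infinite, linear
combinations $\Psi$ of symbols $C_{kp}$. Each has a realization
$\Psi^M\in\calC(M)$, which is a finite sum. We identify $\calR$ with a space of
power series by
\[
 \alpha:\calR\to\RR[[\xi,\eta]],\qquad C_{kp}\mapsto\xi^{k-2p}\eta^p.
\]
For an isometric immersion $e:M\to N$, the relative curvature measure
$C^e_{kpl}\in\calC(M)$ is defined like $C^M_{k,p+l}$, except that the first $p$
curvature factors of each term are those of $N$ and the other $l$ are the
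forms $\bar\Omega_{ij}$.

\begin{definition}
For a double form $A$ on $M$, or a sum of such, put
\begin{equation}\label{eq:G}
 G_M(A)(P,E)=\sum_{d=0}^n\int_{P_d\cap E}\int_{\Nor_xP}
 \langle A\exp h_u\rangle_T\;e^{-\pi|u|^2}\,du\,dx .
\end{equation}
Here $dx$ is the Riemannian measure of $P_d$, and $du$ is Lebesgue measure on
$T^\perp$ (a unit point mass if $d=n$).
\end{definition}

If $A$ has degree $k$, then only strata with $d\ge k$ contribute, and
$\exp h_u$ may be replaced by $h_u^{d-k}/(d-k)!$.

\begin{proposition}\label{prop:G}
$G_M(A)$ is a smooth curvature measure, represented by forms that depend
continuously on $A$ and on the metric in the $C^\infty$ topology. Moreover
\[
 C^M_{kp}=c_k\,G_M(g^{k-2p}R^p),\qquad
 C^e_{kpl}=c_k\,G_M\big(g^{k-2p-2l}(e^*R_N)^p\bar R^{\,l}\big).
\]
\end{proposition}

\begin{proof}
Let $A$ have degree $k$. If $k>n$ everything vanishes. If $k=n$ then
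$G_M(A)=[0,\langle A\rangle_{TM}\vol]$, and
$\langle g^{n-2p}R^p\rangle_{TM}\vol=\psi_p$.

Let $k\le m$. Pull $A$ back to $SM$, regarding its first factor as a
differential form and its second as an element of $\bigwedge^kT^*M$. Put
$\nabla u=\sum_{i=1}^m\omega_{i0}\otimes\theta_i$, and let
$\varphi_A\in\Omega^m(SM)$ be the coefficient of $\theta_1\cdots\theta_m$ in the
second factor of $A\,(\nabla u)^{m-k}$. This does not depend on the positive
frame extending $b_0=u$. Multiplying out shows that $\varphi_A=\phi_{kp}$ for
$A=g^{k-2p}R^p$, and likewise in the relative case. So it suffices to prove
\begin{equation}\label{eq:forms}
 G_M(A)=\frac1{(n-k)!\,\omega_{n-k}}\,[\varphi_A,0].
\end{equation}

The stratum $P_n$ contributes to neither side. On the part of $\nc(P)$ over
$P_d$, $d\le m$, choose the frame so that $b_1,\dots,b_d$ span $T$. There
$\theta_0$ and $\theta_{d+1},\dots,\theta_m$ vanish as differential forms, and
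\[
 \nabla u=h_u+\sum_{i>d}\omega_{i0}\otimes\theta_i .
\]
The form $\theta_1\cdots\theta_d\,\omega_{d+1,0}\cdots\omega_{m0}$ is positive,
since it is the leading coefficient in $\varepsilon$ of the area element of the
boundary of the $\varepsilon$-tube. It is therefore the product of $dx$ and the
spherical measure $dS(u)$ on the unit normals. The first factors of $A$ and
$h_u$ involve only $\theta_1,\dots,\theta_d$. Hence a nonzero term of
$\varphi_A$ contains every $\omega_{i0}\otimes\theta_i$ with $i>d$, and the
multinomial theorem gives
\[
 \varphi_A=(m-k)!\,\langle A\exp h_u\rangle_T\;dx\,dS(u).
\]
On the other hand, $\langle A\exp h_u\rangle_T$ is homogeneous of degree $d-k$
in $u$, and $\dim T^\perp=n-d$. In polar coordinates the inner integral of
\eqref{eq:G} is thus the integral over the unit normals, multiplied by
$\int_0^\infty r^{n-k-1}e^{-\pi r^2}dr=1/((n-k)\omega_{n-k})$. This proves
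\eqref{eq:forms}.
\end{proof}

On a euclidean space $V$, formula \eqref{eq:forms} with $A=g^k/k!$ is the
classical normal cycle expression for Federer's $k$th curvature measure
\cite{federer,zahle}. In particular
\begin{equation}\label{eq:flat}
 \glob G_V(1)=\chi,\qquad\glob G_V(g)=\mu_1 .
\end{equation}

\subsection{Isometric immersions}

\begin{proposition}\label{prop:restrict}
If $e:M\to N$ is an isometric immersion and $A$ is a double form on $N$, then
\[
 e^*G_N(A)=G_M\big(e^*A\,\exp(\bar R/4\pi)\big).
\]
\end{proposition}

\begin{proof}
Let $P\subset M$ and $x\in P_d$. The normal cone of $P$ in $N$ is the
orthogonal sum of its normal cone in $M$ and the whole normal space of $M$.
Write its elements accordingly as $u+y$, with $y=\sum y_\alpha b_\alpha$. Then
\[
 h_{u+y}=h_u+\sum_\alpha y_\alpha h_\alpha|_T,\qquad
 e^{-\pi|u+y|^2}=e^{-\pi|u|^2}e^{-\pi|y|^2},
\]
where $h_u$ is computed in $M$. Integrate over $y$ in \eqref{eq:G}, using
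\eqref{eq:laplace}.
\end{proof}

\begin{theorem}\label{thm:immersion}
For every isometric immersion $e:M\to N$,
\[
 e^*C^N_{kp}=\sum_{j\ge0}\binom{\frac k2+j}{j}\,4^{-j}\,C^e_{k+2j,p,j}.
\]
\end{theorem}

\begin{proof}
Take $A=c_k\,g^{k-2p}R_N^p$ in Proposition \ref{prop:restrict}, expand the
exponential, and apply \eqref{eq:constants} and Proposition \ref{prop:G}.
\end{proof}

\subsection{The Lipschitz-Killing curvature measures}

\begin{definition}
For a double form $A$ of degree $k$ on $M$, put
\[
 \Theta_M(A)=c_k\,G_M\big(A\exp(R_M/4\pi)\big).
\]
\end{definition}

By Proposition \ref{prop:restrict} and the Gauss equation \eqref{eq:gauss},
every isometric immersion $e:M\to N$ satisfies
\begin{equation}\label{eq:natural}
 e^*\Theta_N(A)=\Theta_M(e^*A).
\end{equation}
Expanding the exponential as before, we find $\Theta_M(g^{k-2p}R^p)=B^M_{kp}$,
where
\begin{equation}\label{eq:B}
 B_{kp}:=\sum_{j\ge0}\binom{\frac k2+j}{j}4^{-j}\,C_{k+2j,p+j}\in\calR,\qquad
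 \alpha(B_{kp})=\xi^{k-2p}\eta^p\Big(1-\frac\eta4\Big)^{-\frac k2-1}.
\end{equation}
Since $B_{kp}$ is $C_{kp}$ plus terms with larger first index, each element of
$\calR$ is a unique, possibly infinite, combination of the $B_{kp}$. The
\emph{Lipschitz-Killing curvature measures} of \cite{fw} are the elements
$\bar\Lambda_k:=B_{k0}$, so that $\bar\Lambda_k^M=\Theta_M(g^k)$. Their possibly
infinite combinations form the subspace $\widetilde{\calLK}\subset\calR$.

\begin{theorem}\label{thm:invariance}
An element $\Psi\in\calR$ satisfies $e^*\Psi^N=\Psi^M$ for all isometric
immersions $e:M\to N$ if and only if $\Psi\in\widetilde{\calLK}$.
\end{theorem}

\begin{proof}
The $\bar\Lambda_k$ are invariant by \eqref{eq:natural}. Conversely, let
$\Psi=\sum b_{kp}B_{kp}$ be invariant, and let $e$ be the inclusion of
$S=S^n_\lambda$ in $\RR^{n+1}$. The curvature is $\lambda g^2$ on $S$ and $0$ on
$\RR^{n+1}$, so \eqref{eq:natural} gives
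\[
 0=\Psi^S-e^*\Psi^{\RR^{n+1}}
  =\sum_{k=0}^n\Big(\sum_{p\ge1}b_{kp}\lambda^p\Big)\Theta_S(g^k).
\]
On a $k$-dimensional polyhedron, $\Theta_S(g^k)$ is $k!\,c_k$ times the volume
measure, while $\Theta_S(g^j)$ vanishes for $j>k$. The measures
$\Theta_S(1),\dots,\Theta_S(g^n)$ are therefore linearly independent. As
$\lambda>0$ and $n$ are arbitrary, $b_{kp}=0$ for all $p\ge1$.
\end{proof}

\subsection{The module structure}

The generator of $\calLK(M)$ is
\[
 t_M:=\glob\bar\Lambda_1^M=\glob\Theta_M(g).
\]
We need two lemmas, both proved in Section \ref{sect:lemmas}.

\begin{lemma}\label{lem:slice}
If $A$ is a double form of degree $k$ on a euclidean space $V$, then
\[
 \int_V\int_\RR G_V(A)(P\cap H_{v,s},E)\,ds\;e^{-\pi|v|^2}dv
 =\frac{\omega_{k+1}}{2\pi\,\omega_k}\,G_V(gA)(P,E).
\]
\end{lemma}

\begin{lemma}\label{lem:twist}
Each point of $M$ has a neighborhood $U$ carrying a smooth symmetric bilinear
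form $\gamma$ such that, for every $\varepsilon>0$, the form
$g+\varepsilon^2\gamma$ is the metric induced by an immersion of $U$ in a
euclidean space.
\end{lemma}

\begin{proposition}\label{prop:product}
For every Riemannian manifold $M$ and every double form $A$ on $M$,
\[
 t_M\cdot\Theta_M(A)=\Theta_M(gA).
\]
Furthermore $\glob\Theta_M(1)=\chi$.
\end{proposition}

\begin{proof}
First let $M=V$ be euclidean and $\deg A=k$. Then $\Theta_V(A)=c_kG_V(A)$, and
\eqref{eq:flat} gives $\glob\Theta_V(1)=\chi$ and $t_V=\frac2\pi\mu_1$. By
\eqref{eq:crofton} and Lemma \ref{lem:slice},
\[
 t_V\cdot\Theta_V(A)=c_k\,\frac{\omega_{k+1}}{\pi\,\omega_k}\,G_V(gA)
 =c_{k+1}G_V(gA)=\Theta_V(gA).
\]

Next suppose that there is an isometric immersion $e:M\to V$. Both assertions
are local, so we may assume that $A=e^*\tilde A$ for a double form $\tilde A$
on $V$: extend the coefficients of $A$ in a submanifold chart and cut off. By
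\eqref{eq:natural} we have $t_M=e^*t_V$ and $\glob\Theta_M(1)=e^*\chi=\chi$,
and with Theorem \ref{thm:facts}(1)
\[
 t_M\cdot\Theta_M(A)=e^*\big(t_V\cdot\Theta_V(\tilde A)\big)
 =e^*\Theta_V(g\tilde A)=\Theta_M(gA).
\]

In general it is enough to work on a neighborhood $U$ as in Lemma
\ref{lem:twist}. Keeping $A$ fixed, we know both assertions for the metrics
$g+\varepsilon^2\gamma$. Let $\varepsilon\to0$. By Proposition \ref{prop:G}, the
forms representing all the curvature measures and valuations involved converge
in $C^\infty$ to those for $g$. Theorem \ref{thm:facts}(2) finishes the proof.
\end{proof}

Following \cite{fw}, let $\RR[t]$ act on $\calR$ by
\begin{equation}\label{eq:action}
 \alpha(t\cdot\Psi)=\frac{\xi}{\sqrt{1-\eta/4}}\;\alpha(\Psi).
\end{equation}

\begin{theorem}\label{thm:module}
For every Riemannian manifold $M$, every $\Psi\in\calR$ and every $k\ge0$,
\[
 t_M\cdot\Psi^M=(t\cdot\Psi)^M,\qquad t_M^k=\glob\bar\Lambda_k^M .
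\]
Thus the homomorphism $\RR[t]\to\calLK(M)$, $t\mapsto t_M$, carries the action
\eqref{eq:action} to the Alesker product. Explicitly, \eqref{eq:main} holds, and
more generally
\[
 t_M^i\cdot C^M_{kp}
 =\sum_{j\ge0}\binom{\frac i2+j-1}{j}\,4^{-j}\,C^M_{k+i+2j,\,p+j}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:B} and \eqref{eq:action}, $t\cdot B_{kp}=B_{k+1,p}$. Proposition
\ref{prop:product} with $A=g^{k-2p}R^p$ says that
$t_M\cdot B^M_{kp}=B^M_{k+1,p}$. Every $\Psi$ is a combination of the $B_{kp}$,
and those with $k>\dim M$ have realization zero, so the first identity follows.
In particular $t_M^k\cdot\bar\Lambda_0^M=\bar\Lambda_k^M$. Globalizing and using
$\glob\bar\Lambda_0^M=\chi$ gives the second. The explicit formulas are the
binomial expansions of $(1-\eta/4)^{-i/2}$; for $i=1$ note that
$\binom{j-1/2}{j}=4^{-j}\binom{2j}{j}$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:slice} and \ref{lem:twist}}
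\label{sect:lemmas}

\subsection{Proof of Lemma \ref{lem:slice}}

Let $n=\dim V$, and fix $v\ne0$. By Sard's theorem, for almost every $s$ the
hyperplane $H=H_{v,s}$ is transverse to all strata of $P$. Then $P\cap H$ is a
polyhedron with strata $P_d\cap H$, $d\ge1$. At $x\in P_d$ write
\[
 v=a+b,\qquad a\in T,\quad b\in T^\perp .
\]
If $x\in H$ then $a\neq0$, and the data entering \eqref{eq:G} for $P\cap H$ at
$x$ are as follows.
\begin{itemize}
\item The tangent space of the stratum is $T\cap a^\perp$.
\item The normal cone is $\Nor_xP+\RR v$. Its parametrization
$(w,r)\mapsto w+rv$ has Jacobian $|a|$.
\item The second fundamental form in the direction $w+rv$ is the restriction of
$h_w$, because the vector field $v$ is constant.
\end{itemize}
Now integrate over $s$. The gradient of $\langle v,\cdot\rangle$ along $P_d$ is
$a$, so the coarea formula supplies a second factor $|a|$. By
\eqref{eq:hyperplane}, the integral $\int_\RR G_V(A)(P\cap H_{v,s},E)\,ds$ equals
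\begin{equation}\label{eq:sliced}
 \sum_{d>k}\int_{P_d\cap E}\int_\RR\int_{\Nor_xP}
 \big\langle(a\otimes a)\,A\exp h_w\big\rangle_T\;
 e^{-\pi r^2|a|^2}\,e^{-\pi|w+rb|^2}\,dw\,dr\,dx .
\end{equation}

Multiply by $e^{-\pi|v|^2}=e^{-\pi|a|^2}e^{-\pi|b|^2}$, and integrate over $v$
with $x,r,w$ fixed. Put $\rho=\sqrt{1+r^2}$. The integrals over $a$ and $b$
separate:
\[
 \int_T(a\otimes a)\,e^{-\pi\rho^2|a|^2}da=\frac{g|_T}{2\pi\rho^{\,d+2}},
 \qquad
 \int_{T^\perp}e^{-\pi|b|^2-\pi|w+rb|^2}db
 =\frac{e^{-\pi|w|^2/\rho^2}}{\rho^{\,n-d}} .
\]
The second formula follows from
$|b|^2+|w+rb|^2=\rho^2|b+rw/\rho^2|^2+|w|^2/\rho^2$. Now substitute $w=\rho u$.
This preserves the cone $\Nor_xP$, and $dw=\rho^{\,n-d}du$. Since
$\langle gA\exp h_w\rangle_T$ is homogeneous of degree $d-k-1$ in $w$, the
total power of $\rho$ is
\[
 -(d+2)-(n-d)+(n-d)+(d-k-1)=-(k+3),
\]
which is the same for all strata. The left side of the lemma is therefore
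\[
 \frac1{2\pi}\int_\RR\frac{dr}{(1+r^2)^{(k+3)/2}}\;\cdot\;G_V(gA)(P,E).
\]
The substitution $z=r/\rho$ turns the last integral into
$\int_{-1}^1(1-z^2)^{k/2}dz=\omega_{k+1}/\omega_k$, as required.

It remains to justify the changes in the order of integration. As $P$ is a
compact submanifold with corners, its strata have finite volume and bounded
second fundamental forms. The bracket in \eqref{eq:sliced} is thus bounded by a
constant times $|a|^2|w|^{d-k-1}$. The same calculation, applied to this bound,
shows that the multiple integral converges absolutely. \qed

\subsection{Proof of Lemma \ref{lem:twist}}

Let $\ell$ run over the $n(n+1)/2$ linear functions $x_i+x_j$,
$1\le i\le j\le n$, on $\RR^n$. The squares $d\ell^2$ are a basis of the
symmetric bilinear forms, and their sum is positive definite. So we may choose
coordinates about the given point such that $g=\sum d\ell^2$ at that point. On
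a neighborhood $U$ we then have $g=\sum f_\ell^2\,d\ell^2$ with smooth positive
functions $f_\ell$. The map
\[
 U\to\RR^{n(n+1)},\qquad
 x\mapsto\Big(\varepsilon f_\ell\cos\frac\ell\varepsilon,\
 \varepsilon f_\ell\sin\frac\ell\varepsilon\Big)_\ell
\]
pulls the euclidean metric back to $g+\varepsilon^2\sum df_\ell^2$. This form
is positive definite, so the map is an immersion. Take
$\gamma=\sum df_\ell^2$. \qed

\end{document}
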